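\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathcal F}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Exact power law for the temporal persistence\\ of flat and curved KPZ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that the height of the KPZ fixed point at the origin stays above, or below, the curve $ct^{1/3}$ for all $t\in[1,T]$. For every level $c$ and every initial condition of flat or curved type, we prove that this probability is asymptotic to a constant multiple of $T^{-\theta}$. At the level of the mean height this is the power law predicted by Kallabis and Krug in~\cite{KK99}. We also obtain asymptotics of the exponents for large $|c|$, which show that they depend on the geometry.
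\end{abstract}

\sloppy

\section{Introduction}
The large time fluctuations of one-dimensional growth models in the Kardar--Parisi--Zhang (KPZ) class are governed by the KPZ fixed point, the Markov process constructed by Matetski, Quastel and Remenik~\cite{MQR21}. It can be expressed through the directed landscape $\cL$ of Dauvergne, Ortmann and Vir\'ag~\cite{DOV22}, see~\cite{NQR20}. The height at time $t$ of the interface started at time $s$ from the profile $f$ is
\begin{equation}\label{variational}
h_s^f(t,y)=\sup_{x\in\R}\{f(x)+\cL(x,s;y,t)\}.
\end{equation}
We write $h^f=h_0^f$, and we omit the spatial variable when it is $0$. The two basic examples are the flat initial condition $f=0$ and the narrow wedge, which is $0$ at the origin and $-\infty$ elsewhere. The second one describes curved interfaces.

The persistence problem asks for the probabilities $P_\pm(t_0,t)$ that the height at a given site remains above, respectively below, its mean throughout $[t_0,t]$. It was studied for linear growth equations by Krug et al.~\cite{KKM97}, see also the review~\cite{BMS13}. For flat KPZ growth, Kallabis and Krug~\cite{KK99} predicted the power law
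\begin{equation}\label{KKlaw}
P_\pm(t_0,t)\sim \mathrm{const}\cdot(t_0/t)^{\theta_\pm},\qquad t/t_0\to\infty,
\end{equation}
and their simulations gave $\theta_+=1.18\pm0.08$ and $\theta_-=1.64\pm0.08$. Takeuchi and Sano~\cite{TS12} later observed such laws in turbulent liquid crystals. They measured $\theta_+\approx1.35$ and $\theta_-\approx1.85$ for flat interfaces, and two exponents close to $0.8$ for circular ones, in line with the simulations of Singha~\cite{Sin05}.

The rigorous work on KPZ persistence that we know of concerns the spatial direction. Ferrari and Frings~\cite{FF13} gave Fredholm determinant formulas for the probability that an Airy process stays below a level, and Ferrari and Liu~\cite{FL24} derived the exponential rate of decay for the Airy$_1$ process at high enough levels. In the time direction one knows the multi-time distributions~\cite{JR21,Liu22}, the decay of correlations~\cite{FO19,BGZ21} and laws of the iterated logarithm~\cite{DGL22}. These results do not control an event which involves all times in $[t_0,t]$, and we are not aware of a derivation of \eqref{KKlaw} in the literature.

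Here we prove \eqref{KKlaw} for the KPZ fixed point, in both geometries, for both signs and at every level, see Theorem~\ref{thm:main}. For the two basic initial conditions, the existence of $\lim_{t\to\infty}\ln P_\pm(1,t)/\ln t$ follows at once from positive association and scale invariance. This argument is standard for Gaussian processes and monotone Markov chains~\cite{DM15,AMZ21}. It leaves an unknown factor $t^{o(1)}$ and it says nothing about other initial conditions. Our result is that this factor converges to a positive constant, for a whole class of initial conditions.

There are two difficulties. The first is that the interface forgets its past only at a polynomial rate, and this rate need not be larger than $\theta_\pm$. The loss of memory must therefore be proved under the conditioning. We show that an interface which comes very close to the barrier is likely to cross it, because it has a chance to do so on each of many small time scales. Inserted in a convolution inequality, this determines the persistence probability up to constants.

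The second difficulty is to obtain a limit. For autoregressive sequences, exact persistence asymptotics were proved by Hinrichs, Kolb and Wachtel~\cite{HKW20} with spectral and renewal methods. Our state is an entire profile, and we create a renewal structure from monotonicity: we look for times at which the profile can be replaced by a fixed, less favourable one without destroying persistence. This is in the spirit of the break points of Kuczek~\cite{Kuc89} in oriented percolation.

The results are stated below. Section~\ref{s:landscape} collects the estimates on the directed landscape. Section~\ref{s:crossing} deals with near misses of the barrier, and Section~\ref{s:constants} gives the bounds up to constants. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{s:renewal}, and Theorem~\ref{thm:levels} is proved in Section~\ref{s:levels}.

\paragraph{Main results}
Let $f:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. We say that $f$ is of \emph{flat type} if $|f(x)|\le A(1+|x|^\nu)$ for some $A>0$ and $\nu\in(0,1/2)$. We say that it is of \emph{curved type} if $f(x)\le A-|x|^\nu/A$ for some $A>0$ and $\nu>1/2$. For $c\in\R$ define
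\begin{equation}
P_\pm^f(c,T)=\P\left(\pm\big(h^f(t)-ct^{1/3}\big)\ge0\textrm{ for all }t\in[1,T]\right).
\end{equation}

\begin{theorem}\label{thm:main}
For every $c\in\R$ there are exponents $\theta_\pm^{\rm flat}(c)$ and $\theta_\pm^{\rm curv}(c)$ in $(0,\infty)$ with the following property. If $f$ is of flat or curved type and $\theta_\pm(c)$ denotes the exponent of that type, then
\begin{equation}\label{mainasymp}
\lim_{T\to\infty}T^{\theta_\pm(c)}P_\pm^f(c,T)\quad\textrm{exists and belongs to }(0,\infty).
\end{equation}
\end{theorem}

Let $h^*$ be the solution with flat or narrow wedge initial condition. By scale invariance $\E h^*(t)=ct^{1/3}$ with $c=\E h^*(1)$, and $P_\pm(t_0,t)$ depends only on $t/t_0$. Thus \eqref{KKlaw} is a special case of Theorem~\ref{thm:main}. The next result describes how the exponents depend on the level.

\begin{theorem}\label{thm:levels}
As $c\to\infty$, in both geometries,
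\begin{equation}\label{highlevel}
\theta_+(c)\sim\frac{4}{9\sqrt3}\,c^{3/2}
\end{equation}
and
\begin{equation}\label{smallminus}
\ln\theta_-(c)\sim-\frac43c^{3/2}.
\end{equation}
As $c\to-\infty$,
\begin{equation}\label{smallplus}
\ln\theta_+^{\rm flat}(c)\sim-\frac{|c|^3}{6},\qquad \ln\theta_+^{\rm curv}(c)\sim-\frac{|c|^3}{12}.
\end{equation}
\end{theorem}

In particular $\theta_+^{\rm flat}$ and $\theta_+^{\rm curv}$ are different functions, and in neither geometry is $\theta_-$ a reflection of $\theta_+$. We do not determine the values of the exponents at the mean height, nor the order of $\theta_+$ and $\theta_-$ at that particular level.

\section{Estimates on the directed landscape}\label{s:landscape}
Let $\F_t$ be generated by the landscape up to time $t$, and let $\cS(x,y)=\cL(x,0;y,1)$. The constant $C$ may change from line to line. We use four facts.

\begin{itemize}
\item[(L1)] (\cite{DOV22}, Sections 9 and 10.) The landscape is continuous on $\{s<t\}$ and $\cL(x,r;y,t)=\max_z\{\cL(x,r;z,s)+\cL(z,s;y,t)\}$ for $r<s<t$. Its restrictions to time intervals with disjoint interiors are independent. Its law is invariant under time shifts and equals that of $r^{-1/3}\cL(r^{2/3}x,rs;r^{2/3}y,rt)$ for $r>0$. The field $\cS(x,y)+(x-y)^2$ is stationary on $\R^2$ and is an Airy$_2$ process in each variable. For $x\le x'$ and $y\le y'$,
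\begin{equation}\label{quadrangle}
\cS(x,y')+\cS(x',y)\le\cS(x,y)+\cS(x',y').
\end{equation}
\item[(L2)] (\cite{DOV22}, Corollary 10.7.) Let $\ell(x)=\ln^2(e+|x|)$. For each $T$ there is a random $\Xi\ge1$ with $\P(\Xi>m)\le Ce^{-m^{3/2}/C}$ such that, for all $x,y$ and $0\le s<t\le T$,
\begin{equation}\label{shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\Xi\,(t-s)^{1/4}\big(\ell(y)+\ell(x-y)\big).
\end{equation}
\item[(L3)] (\cite{Dau24}, Corollary 1.3.) The law of $(\cS(0,y)-\cS(0,0))_{y\in[0,1]}$ has a bounded density with respect to Brownian motion of variance $2$. The same then holds with $\cS(0,-y)$ or $\cS(\pm y,0)$ in place of $\cS(0,y)$.
\item[(L4)] Two events which are both increasing, or both decreasing, in $\cL$ are positively correlated.
\end{itemize}

For (L4), recall that $\cL$ is the scaling limit of exponential last passage percolation~\cite{DV21}. By the Harris inequality its finite-dimensional marginals are positively associated. The set of continuous functions which dominate some element of a given compact set is a decreasing intersection of increasing cylinder events. Hence (L4) holds for such sets, and in general by inner regularity.

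A \emph{solution} is a process $h_s^f$ with deterministic $f$ and $s\ge0$, where $h_s^f(s,\cdot)=f$. Solutions are increasing in $\cL$ and in $f$, they commute with adding a constant to $f$, and by (L1) they can be restarted from their own profile at any time. In particular
\begin{equation}\label{superadd}
h(t')\ge h(t)+\cL(0,t;0,t'),\qquad t<t'.
\end{equation}
We call a random variable $X$ \emph{tame} if $\P(|X|>m)\le Ce^{-m^\delta}$ for some $C,\delta>0$ and all $m\ge0$. A family is uniformly tame if $C$ and $\delta$ are common to all its members.

We compare profiles with two envelopes $\psi^-\le\psi^+$, namely
\begin{equation}
\begin{aligned}
&\textrm{flat geometry:}&&\psi^\pm(x)=\pm|x|^\beta,&&\beta\in(0,1/2),\\
&\textrm{curved geometry:}&&\psi^+(x)=-|x|^\beta,\quad\psi^-\textrm{ the narrow wedge},&&\beta\in(1/2,1).
\end{aligned}
\end{equation}
Given $f$ as in Theorem~\ref{thm:main}, we fix such a $\beta$ strictly between $\nu$ and $1/2$. For a profile $g$ put $g_s(x)=s^{1/3}g(s^{-2/3}x)$. Then $\psi^+_s=s^{(1-2\beta)/3}\psi^+$, so in both geometries $\psi_s^+$ is non-decreasing in $s$. Similarly $\psi^-_s$ is non-increasing.

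For a sign $\sigma\in\{+,-\}$, also read as $\pm1$, write $g\preceq_\sigma g'$ for $g\le g'$ if $\sigma=+$ and for $g\ge g'$ if $\sigma=-$. The two sizes of a solution at time $t$ are
\begin{equation}
Z^\sigma(h,t)=\inf\{z\ge0: h(t,\cdot)\preceq_\sigma(\sigma z+\psi^\sigma)_t\}.
\end{equation}
A solution started at a time $s\le1$ is \emph{admissible} if $Z^+(h,1)$ and $Z^-(h,1)$ are tame.

\begin{lemma}\label{lem:size}
Let $a>1$ and $s_k=a^k$. For each $\sigma$ there are i.i.d.\ tame variables $W^\sigma_k\ge0$, with $W_k^\sigma$ determined by the landscape in $[s_{k-1},s_k]$, such that every solution started no later than $s_{k-1}$ satisfies
\begin{equation}\label{recursion}
Z^\sigma(h,s_k)\le a^{-1/3}Z^\sigma(h,s_{k-1})+W_k^\sigma.
\end{equation}
They are uniformly tame for $a\ge8$. Moreover $h^f$, $h^*$ and the solutions started at time $0$ from $\sigma+\psi^\sigma_{1/8}$ are admissible.
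\end{lemma}

\begin{proof}
Let $W_k^\sigma$ be the size $Z^\sigma$ at time $s_k$ of the solution started at time $s_{k-1}$ from $\psi^\sigma_{s_{k-1}}$. Then \eqref{recursion} follows by monotonicity. By scaling, $W_k^+$ has the law of
\begin{equation}\label{defW}
\sup_{x,y}\big\{\psi^+_{1/a}(x)+\cL(x,1/a;y,1)-\psi^+(y)\big\}_+.
\end{equation}
Since $\big||x|^\beta-|y|^\beta\big|\le|x-y|^\beta$, by \eqref{shape} the expression in braces is at most
\begin{equation}\label{twobrackets}
\big[C|x-y|^\beta-(x-y)^2+\Xi\ell(x-y)\big]+\big[\Xi\ell(y)-\eta|y|^\beta\big]\le C\Xi^2,
\end{equation}
where $\eta=|1-a^{(2\beta-1)/3}|>0$. For $a\ge8$ we first use $\psi^+_{1/a}\le\psi^+_{1/8}$, which makes the constants uniform. To bound $W^-_k$, take $x=y$ in \eqref{variational}. This leaves the second bracket in the flat geometry, and only $\cL(0,1/a;0,1)$ in the curved one.

The same computation on the time interval $[0,1]$ shows that $Z^+(h^g,1)$ is tame if $g\le C+\psi^+_{1/8}$, and that $Z^-(h^g,1)$ is tame if $g\ge-C+\psi^-_{1/8}$. The only remaining case is $Z^-(h^f,1)$ in the curved geometry. There we use $h^f(1)\ge f(x_0)+\cL(x_0,0;0,1)$ for a point with $f(x_0)>-\infty$.
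\end{proof}

\begin{lemma}\label{lem:positive}
For each $\sigma$ and $M\in\R$ the following events have positive probability.
\begin{itemize}
\item[(i)] $\sigma h_s^g(t)\ge M$ for all $t\in[t_1,t_2]$. Here $s<t_1\le t_2$, $g\not\equiv-\infty$ and $g(x)\le C(1+|x|)$.
\item[(ii)] $h(1,\cdot)\succeq_\sigma\sigma M+\psi^{-\sigma}$, where $h$ is started at time $1/a$ from $(-\sigma K+\psi^{-\sigma})_{1/a}$. Here $a>1$ and $K\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The Tracy--Widom law has full support. By continuity, for any $M'$ each point of $\{s<t\}$ has a neighbourhood on which $\sigma\cL\ge M'$ with positive probability. By (L4) the same is true for every compact set.

Let $B$ be the event that $\sigma(\cL(x,s;y,t)+(x-y)^2/(t-s))\ge-m(\ell(y)+\ell(x-y))$ for all $x,y$ and all times in the relevant bounded range. Fix $m$ with $\P(B)>0$. For $\sigma=-$, both (i) and (ii) are families of upper bounds on values of $\cL$. On $B$ they hold outside a deterministic compact set, see \eqref{twobrackets} for (ii). For $\sigma=+$, it suffices to use one fixed $x$ in \eqref{variational} for (i), and $x=y$ for (ii). Again the required bounds hold on $B$ outside a compact set. It remains to intersect $B$ with the event that $\sigma\cL\ge M'$ on this compact set, for $M'$ large, and to apply (L4).
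\end{proof}

\begin{lemma}\label{lem:memory}
There is $\gamma\in(0,1/3)$ such that $r^{\gamma-1/3}(h^{\psi^+}(r)-h^{\psi^-}(r))$ is uniformly tame for $r\ge1$.
\end{lemma}

\begin{proof}
Let $\rho=r^{(2\beta-1)/3}$. In the flat geometry $\rho\le1$, and $r^{-1/3}(h^{\psi^+}(r)-h^{\psi^-}(r))$ has the law of
\[
\sup_x\{\cS(x,0)+\rho|x|^\beta\}-\sup_x\{\cS(x,0)-\rho|x|^\beta\}\le2\rho|X|^\beta,
\]
where $X$ is a maximizer in the first supremum. By \eqref{shape}, $|X|\le C\Xi$.

In the curved geometry $\rho\ge1$, and the law is that of $\sup_x\{\cS(x,0)-\cS(0,0)-\rho|x|^\beta\}$. By (L3) for $|x|\le1$ and \eqref{shape} for $|x|\ge1$, there is a tame $\Theta\ge0$ with $\cS(x,0)-\cS(0,0)\le\Theta|x|^{1/4}$ for all $x$. So the supremum is at most $\Theta(\Theta/\rho)^{1/(4\beta-1)}$.
\end{proof}

\section{Near misses of the barrier}\label{s:crossing}
From now on we fix the geometry, the sign $\sigma$ and the level $c$, and we write $\preceq$ for $\preceq_\sigma$. A solution $h$ \emph{persists} on a time interval if $\sigma(h(t)-ct^{1/3})\ge0$ there. In this section and the next one, $s_k=8^k$.

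Let $H$ be the solution started at time $0$ from $\sigma+\psi^\sigma_{1/8}$, so that $h^*\preceq H$. For $n\ge1$ let
\begin{equation}
E_n=\{H\textrm{ persists on }[1,s_n]\},\qquad q(n)=\P(E_n),
\end{equation}
and for $n\le0$ let $E_n$ be the whole space and $q(n)=1$. Let $p_0$ be the probability that $h^*$ persists on $[1,8]$. It is positive by Lemma~\ref{lem:positive}. By (L4) and scale invariance,
\begin{equation}\label{onestep}
q(n+1)\ge p_0\,q(n)\qquad\textrm{for all }n\in\Z.
\end{equation}

\begin{proposition}\label{prop:crossing}
Let $G$ be an admissible solution. There are $C,\alpha>0$ such that for all $j\ge3$
\begin{equation}
\P\left(G\textrm{ does not persist on }[s_{j-2},s_{j-1}]\,\big|\,E_j\right)\le Ce^{-\alpha j}.
\end{equation}
\end{proposition}

The proof relies on three lemmas, which are proved at the end of the section. In the first two, $(V_i)_{i\ge0}$ are independent, non-negative and uniformly tame.

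\begin{lemma}\label{lem:count}
Call $k\in\Z$ \emph{good} if $V_i\le K2^{|i-k|/2}$ for all $i$. For every $\kappa>0$ one can choose $K$, depending only on $\kappa$ and the tail constants, so that the following holds. For any $N$ consecutive integers, the probability that more than $N/4$ of them are not good is at most $e^{-\kappa N}$.
\end{lemma}

\begin{lemma}\label{lem:trials}
Let $(U_k)_{k\ge0}$ be adapted to a filtration $(\mathcal G_k)$, with $U_0\le V_0$ and $U_k\le U_{k-1}/2+V_k$. There is $K_0$, depending only on the tail constants, with the following property. Let $\eta\in(0,1)$, and let $A_k\in\mathcal G_k$ satisfy $\P(A_k\,|\,\mathcal G_{k-1})\le1-\eta$ on $\{U_{k-1}\le K_0\}$. Then $\P(\bigcap_{k\in I}A_k)\le2e^{-\eta N/4}$ for all $I\subset\{1,\dots,N\}$ with $|I|\ge N/2$.
\end{lemma}

\begin{lemma}\label{lem:escape}
For every $K\ge0$ there is $\eta>0$ such that, whenever $I$ consists of at least half of $N$ consecutive integers,
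\begin{align}
\P\left(\cL(0,0;0,8^k)\le K2^k\textrm{ for all }k\in I\right)&\le2e^{-\eta N},\label{escapeup}\\
\P\Big(\sup_x\big\{K2^{-k}|x|+\cL(x,0;0,8^k)\big\}\ge-K2^k\textrm{ for all }k\in I\Big)&\le2e^{-\eta N}.\label{escapedown}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
We may assume that $j$ is large. Rescale $\cL$, $H$ and $G$ as in (L1) so that the time $s_{j-2}$ becomes $1$, and keep their names. The barrier is unchanged. Now $E_{j-2}\in\F_1$, the solution $H$ persists on $[1,64]$ on the event $E_j$, and we are concerned with a failure of $G$ in $[1,8]$. Set
\[
N=\lfloor\gamma j\rfloor,\qquad\e=4^{-N},\qquad\Gamma=[1,8]\cap\e^5\Z.
\]
Call an event negligible if its probability is $O(e^{-\kappa j})$ for every $\kappa$.

\emph{A failure of $G$ is a near miss of $H$.} Before rescaling, the profiles of $H$ and $G$ at time $1$ lie between $-Z+\psi^-$ and $Z+\psi^+$ with $Z$ tame. By Lemma~\ref{lem:memory}, after rescaling, $8^{\gamma j}|H(t)-G(t)|$ is uniformly tame in $j$ and $t\in[1,8]$. Since $8^{-\gamma j}\le2^{-N}\e$ and $|\Gamma|\le8\cdot2^{10N}$, outside a negligible event we have
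\[
\max_{t\in\Gamma}|H(t)-G(t)|\le\e/2,\qquad 2\Xi\e^{5/4}+|c|\e^5\le\e/2.
\]
Suppose that $\sigma(G(t')-ct'^{1/3})<0$ for some $t'\in[1,8]$. Round $t'$ to $t\in\Gamma$, downwards if $\sigma=+$ and upwards if $\sigma=-$. By \eqref{superadd} and \eqref{shape}, $\sigma(G(t)-ct^{1/3})\le\e/2$. Hence the stopping time
\[
\tau=\min\{t\in\Gamma:\sigma(H(t)-ct^{1/3})\le\e\}
\]
is finite. It suffices to bound $\P(E_j,\,\tau<\infty)$.

\emph{Regularity of the profile.} This step is needed only for $\sigma=+$. For $t\in\Gamma$ let $I_t$ be the set of integers $k\in(N,2N]$ such that
\begin{equation}\label{regular}
H(t,y)-H(t,0)\le K(2^{-k}+2^k|y|)\qquad\textrm{for all }y\in\R.
\end{equation}
We claim that for every $\kappa$ one can choose $K$ so that
\begin{equation}\label{manyscales}
\P(|I_t|<N/2)\le Ce^{-\kappa N}\qquad\textrm{for all }t\in\Gamma.
\end{equation}
The rescaled initial condition $g$ of $H$ is continuous, with $g(0)\ge0$ and $g(x)\le2+|x|$. By \eqref{shape}, $H(t,y)\le C\Xi^2(1+|y|)$ for all $y$. For $|y|\le1$ we also have $H(t,y)\ge-C\Xi$, and every maximizer $z$ in \eqref{variational} satisfies $|z|\le C\Xi$. Let $M=2^N$. Outside a negligible event, \eqref{regular} therefore holds for $|y|\ge1$ with $K=1$, and the maximizers for $|y|\le1$ lie in $[-M,M]$.

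For small $y$ we use a comparison of the kind introduced in~\cite{CP15}. If $y\in[0,1]$ has maximizer $z\le M$, then by \eqref{quadrangle}
\begin{equation}\label{comparison}
\begin{aligned}
H(t,y)-H(t,0)&\le\cL(z,0;y,t)-\cL(z,0;0,t)\\
&\le\cL(M,0;y,t)-\cL(M,0;0,t)=:B(y)+2My/t.
\end{aligned}
\end{equation}
By (L1), $B$ has the law of $y\mapsto t^{1/3}(\cS(0,t^{-2/3}y)-\cS(0,0))$. By (L3), at the cost of a constant factor we may treat $B$ as a Brownian motion. Apply Lemma~\ref{lem:count}, with constant $K_1$, to the i.i.d.\ variables
\[
V_i=2^i\max\{|B(y)-B(4^{-i-1})|:4^{-i-1}\le y\le4^{-i}\}.
\]
If $k$ is good and $4^{-m-1}\le y\le4^{-m}$, then
\[
|B(y)|\le K_1\sum_{i\ge m}2^{-i+|i-k|/2}\le K_1\big(4\cdot2^{-k}+2\cdot2^{k-2m}\big)\le8K_1(2^{-k}+2^ky).
\]
Also $2My/t\le2^ky$ for $k>N$. Negative $y$ are treated in the same way, with $-M$ in place of $M$. Except with probability $Ce^{-\kappa N}$, each side excludes at most $N/4$ values of $k$. This proves \eqref{manyscales} with $K=8K_1+1$. We fix $\kappa$ so large that $|\Gamma|e^{-\kappa N}\le C(p_0/e)^j$.

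\emph{Crossing after a near miss.} On $E_j\cap\{\tau=t\}$, for all $k\in(N,2N]$,
\begin{equation}\label{nocross}
\sigma\big(H(t+8^{-k})-H(t)\big)\ge-\e-|c|8^{-k}\ge-(1+|c|)2^{-k}.
\end{equation}
If $\sigma=-$, then \eqref{superadd} gives $\cL(0,t;0,t+8^{-k})\le(1+|c|)2^{-k}$ for all these $k$. If $\sigma=+$, then restarting $H$ at time $t$ and using \eqref{regular} gives
\[
\sup_x\big\{K2^k|x|+\cL(x,t;0,t+8^{-k})\big\}\ge-(K+1+|c|)2^{-k}\qquad\textrm{for all }k\in I_t.
\]
The set $I_t$ and the event $E_{j-2}\cap\{\tau=t\}$ are $\F_t$-measurable. By Lemma~\ref{lem:escape}, the probability of \eqref{nocross} given $\F_t$ is at most $2e^{-\eta N}$, provided that $|I_t|\ge N/2$ in the case $\sigma=+$. Summing over $t\in\Gamma$, we get
\[
\P(E_j,\,\tau<\infty)\le2e^{-\eta N}q(j-2)+C(p_0/e)^j.
\]
By \eqref{onestep}, $q(j)\ge p_0^2q(j-2)$ and $q(j)\ge p_0^j$. Dividing by $q(j)$ finishes the proof.
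\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\Lambda$ be the given set of integers and $d_i$ the distance from $i$ to $\Lambda$. Let $N_i$ count the $k\in\Lambda$ with $V_i>K2^{|i-k|/2}$, where $K\ge1$. Then $N_i=0$ unless $V_i>K2^{d_i/2}$, and in that case $N_i\le1+4\log_2V_i$. With $\mu=4(\kappa+1)$,
\[
\E e^{\mu N_i}\le1+e^\mu\,\E\big(V_i^{6\mu};\,V_i>K2^{d_i/2}\big)\le1+C_\mu K^{-1}2^{-d_i/2}.
\]
The $N_i$ are independent and $\sum_i2^{-d_i/2}\le6N$. So $\E e^{\mu\sum_iN_i}\le e^N$ if $K\ge6C_\mu$, and Markov's inequality gives $\P(\sum_iN_i>N/4)\le e^{-\kappa N}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trials}]
Take $K$ from Lemma~\ref{lem:count} with $\kappa=1$ and set $K_0=5K$. If $k$ is good, then $U_{k-1}\le\sum_{i<k}2^{i+1-k}V_i\le K_0$. Hence $I'=\{k\in I:U_{k-1}\le K_0\}$ has at least $N/4$ elements, except with probability $e^{-N}$. By successive conditioning, $\prod_{k\in I'}(1-\eta)^{-1}\mathbf 1_{A_k}$ has expectation at most $1$. The probability in question is thus at most $e^{-N}+(1-\eta)^{N/4}$.
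\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
By scaling we may assume that $I\subset\{1,\dots,N\}$. We apply Lemma~\ref{lem:trials} with $\mathcal G_k=\F_{s_k}$.

For \eqref{escapeup}, put $Y_k=2^{-k}\cL(0,0;0,s_k)$ and $\xi_k=2^{-k}\cL(0,s_{k-1};0,s_k)$. Then $Y_k\ge Y_{k-1}/2+\xi_k$, and the $\xi_k$ are i.i.d.\ and unbounded above. We take for $U_k$ the negative part of $Y_k$, for $V_k$ with $k\ge1$ the negative part of $\xi_k$, and $V_0=U_0$.

For \eqref{escapedown}, let $2^kY_k$ be the supremum appearing there, let $\varphi(x)=|x|^{1/4}$, and put
\begin{align*}
U_k&=2^{-k}\sup_{x,y}\big\{K2^{-k}|x-y|+\cL(x,0;y,s_k)-\varphi_{s_k}(y)\big\}_+,\\
\xi_k(y)&=2^{-k}\sup_z\big\{\varphi_{s_{k-1}}(z)+K2^{-k}|z-y|+\cL(z,s_{k-1};y,s_k)-\varphi_{s_k}(y)\big\}.
\end{align*}
Let $V_0=U_0$ and $V_k=\sup_y\xi_k(y)_+$ for $k\ge1$. These variables are independent, and they are uniformly tame by the computation \eqref{twobrackets}. Splitting the landscape at time $s_{k-1}$ and using $|x-y|\le|x-z|+|z-y|$ gives
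\[
U_k\le U_{k-1}/2+V_k,\qquad Y_k\le U_{k-1}/2+\xi_k(0).
\]
The variable $\xi_k(0)$ is independent of $\F_{s_{k-1}}$ and its law does not depend on $k$. It is unbounded below by Lemma~\ref{lem:positive}(i). So Lemma~\ref{lem:trials} applies.
\end{proof}

\section{Persistence bounds up to constants}\label{s:constants}
The goal of this section is the following statement.

\begin{proposition}\label{prop:constants}
There is $\theta\in(0,\infty)$, with $8^{-\theta}\ge p_0$, for which the following holds. Let $G$ be an admissible solution which persists on $[1,T]$ with positive probability for every $T$. Then there is $C$ such that for all $T\ge1$
\begin{equation}\label{uptoconstants}
C^{-1}T^{-\theta}\le\P(G\textrm{ persists on }[1,T])\le CT^{-\theta}.
\end{equation}
\end{proposition}

By Lemmas~\ref{lem:size} and~\ref{lem:positive} this applies to $h^f$ and to $h^*$. In particular $\theta$ does not depend on $f$ or $\beta$, and it is the exponent $\theta_\sigma(c)$ of Theorem~\ref{thm:main}. We first separate the future from the past.

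\begin{lemma}\label{lem:decouple}
For $0\le j\le n$ and every admissible solution $h$,
\begin{equation}\label{markov}
\P\big(h\textrm{ persists on }[s_j,s_n]\,\big|\,\F_{s_j}\big)\le C\big(1+Z^\sigma(h,s_j)\big)^Cq(n-j).
\end{equation}
Moreover, for $1\le j\le n$ and every $D\in\F_{s_j}$,
\begin{equation}\label{decouple}
\P(D\cap E_n)\le C\,\P(D\,|\,E_j)^{1/2}\,q(j)\,q(n-j).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\F_{s_j}$ and let $i\ge1$ be minimal with $2^i\ge Z^\sigma(h,s_j)+|c|$. Let $\tilde h$ be started at time $s_j$ from
\[
(\sigma+\psi^\sigma_{1/8})_{s_{j+i}}=\sigma2^{j+i}+\psi^\sigma_{s_{j+i-1}}\succeq h(s_j,\cdot)+\sigma|c|2^j.
\]
Note that $0\le(s_j+r)^{1/3}-r^{1/3}\le2^j$. So if $h$ persists on $[s_j,s_n]$, then $\sigma(\tilde h(s_j+r)-cr^{1/3})\ge0$ for $0<r\le s_n-s_j$. When $n-1>j+i$, this range of $r$ contains $[s_{j+i},s_{n-1}]$, and by time shift and scaling the probability is at most $q(n-1-j-i)$. When $n-1\le j+i$ this bound is trivial. By \eqref{onestep} it is at most $p_0^{-i-1}q(n-j)$, which gives \eqref{markov}.

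Next let $Z_j=Z^\sigma(H,s_j)$, $W_0=Z_0$ and $W_i=W_i^\sigma$ for $i\ge1$. By \eqref{recursion}, $Z_j\le\sum_{i=0}^j2^{i-j}W_i$. Since $W_i$ is independent of $E_{i-1}$, for all $p\ge1$ and $i\le j$ we have
\[
\E(W_i^p\,|\,E_j)\le\E(W_i^p)\,\frac{q(i-1)}{q(j)}\le C_p\,p_0^{-(j-i+1)}.
\]
If $p$ is so large that $p_0^{-1/p}<2$, then Minkowski's inequality bounds $\E(Z_j^p\,|\,E_j)$ uniformly in $j$. Now \eqref{decouple} follows from \eqref{markov} for $h=H$ and the Cauchy--Schwarz inequality under $\P(\,\cdot\,|\,E_j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
By \eqref{decouple}, $q(n)\le Cq(j)q(n-j)$. By Fekete's lemma $\lambda=\lim q(n)^{1/n}\in[p_0,1]$ exists, and $v(n)=\lambda^{-n}q(n)$ satisfies
\begin{equation}\label{apriori}
\inf_{n\ge0}v(n)>0,\qquad v(n)=e^{o(n)}.
\end{equation}
Let $p(n)$ be the probability that $h^*$ persists on $[1,s_n]$. By (L4) and scaling, $p(n)^m\le p(nm)\le q(nm)$ for $n,m\ge1$. Hence $p(n)\le\lambda^n$.

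Let $n>j_0\ge2$. On $E_n$, either $G$ persists on $[s_{j_0-1},s_{n-1}]$, or it fails in $[s_{j-2},s_{j-1}]$ for some $j\in(j_0,n]$. By Proposition~\ref{prop:crossing} and \eqref{decouple},
\begin{equation}\label{convolution}
v(n)\le\lambda^{-n}\,\P\big(G\textrm{ persists on }[s_{j_0-1},s_{n-1}]\big)+C\sum_{j=j_0+1}^ne^{-\alpha j/2}v(j)v(n-j),
\end{equation}
where $C$ and $\alpha$ do not depend on $j_0$. We use this inequality twice.

\emph{Upper bound.} Take $G=h^*$ in \eqref{convolution}. The first term is $\lambda^{-n}p(n-j_0)\le\lambda^{-j_0}$. By \eqref{apriori} we can choose $j_0$ with $C\sum_{j>j_0}e^{-\alpha j/2}v(j)\le1/2$. Then $v(n)\le\lambda^{-j_0}+\frac12\max_{0\le m<n}v(m)$ for $n>j_0$, so $v$ is bounded. Define $\theta$ by $\lambda=8^{-\theta}$. The upper bound in \eqref{uptoconstants} follows, for any admissible $G$, from \eqref{markov} with $j=0$.

\emph{Lower bound.} Now take the given $G$ in \eqref{convolution}. As $v$ is bounded, the last term is at most $\frac12\inf v$ once $j_0$ is large. Hence $G$ persists on $[s_{j_0-1},s_{n-1}]$ with probability at least $\frac12\lambda^n\inf v$. By (L4), adding the interval $[1,s_{j_0-1}]$ costs only a positive constant.

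Finally, $\cL(0,0;0,t)\le h^*(t)\le\sup_x\cL(x,0;0,t)$. So $p(n)$ decays exponentially by Lemma~\ref{lem:escape} with $K=|c|$. Together with the lower bound for $G=h^*$, this gives $\theta>0$.
\end{proof}

\section{Renewal structure and the limiting constant}\label{s:renewal}
We now prove Theorem~\ref{thm:main}. In this section $a>1$ is arbitrary, $s_k=a^k$ and $\lambda=a^{-\theta}$. At the end we let $a$ tend to $1$.

Let $w=c+\sigma+\psi^{-\sigma}$, and for $k\ge0$ let $G_k$ be the solution started at time $s_k$ from $w_{s_k}$. The solution $G_0$ is admissible. By \eqref{shape}, $G_0(t)\to c+\sigma$ almost surely as $t\downarrow1$, so $G_0$ persists with positive probability on some interval $[1,1+\delta]$. By Lemma~\ref{lem:positive}(i) and (L4) the same is true on every $[1,T]$. Thus Proposition~\ref{prop:constants} applies to $G_0$.

Let $h$ be either $h^f$ or $G_0$, and let $P_h(n)$ be the probability that $h$ persists on $[1,s_n]$. Write $b(n)=P_{G_0}(n)$. For $m\ge1$ define the event
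\begin{equation}
R_m=\big\{h\textrm{ persists on }[1,s_m],\ h(s_m,\cdot)\succeq w_{s_m},\ G_i(s_m,\cdot)\succeq w_{s_m}\textrm{ for }1\le i<m\big\}.
\end{equation}
We call $m\in\{1,\dots,n\}$ an \emph{$n$-cut} if $R_m$ occurs and $G_m$ persists on $[s_m,s_n]$. On $R_m$, after time $s_m$ we have $h\succeq G_m$ and $G_k\succeq G_m$ for $1\le k<m$. Therefore, if $m$ is an $n$-cut, then $h$ persists on $[1,s_n]$, and an index $k<m$ is an $n$-cut if and only if it is an $m$-cut.

Let $A_m\in\F_{s_m}$ be the event that $R_m$ occurs and no $k<m$ is an $m$-cut, and let $\pi_h(m)=\P(A_m)$. We have shown that $m$ is the first $n$-cut exactly when $A_m$ occurs and $G_m$ persists on $[s_m,s_n]$. These two events are independent, so
\begin{equation}\label{firstcut}
Q_h(n):=\P(\textrm{there is an $n$-cut})=\sum_{m=1}^n\pi_h(m)\,b(n-m)\le P_h(n).
\end{equation}

Two more events are needed. For $n\ge0$, let $S_n$ be the event that the sizes $Z^{-\sigma}$ of $h,G_1,\dots,G_n$ at time $s_n$ are all at most $K$. By \eqref{recursion}, these sizes are bounded by
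\[
Z^{-\sigma}(h,1)+|c|+\sum_{k=1}^na^{(k-n)/3}W_k^{-\sigma},
\]
hence $\P(S_n^c)\le C/K$ uniformly in $n$. Let $J_n$ be the event that the solution started at time $s_n$ from $(-\sigma K+\psi^{-\sigma})_{s_n}$ is $\succeq w_{s_{n+1}}$ at time $s_{n+1}$. It is independent of $\F_{s_n}$. By Lemma~\ref{lem:positive}(ii) it has a probability $\delta_K>0$ which does not depend on $n$. Like the persistence events, $S_n$ and $J_n$ are increasing in $\sigma\cL$. By monotonicity,
\begin{equation}\label{makecut}
\{h\textrm{ persists on }[1,s_{n+1}]\}\cap S_n\cap J_n\subset R_{n+1}.
\end{equation}

\paragraph{Lower bound.} We keep only the configurations which have a cut. Their probability is given by the renewal theorem.

\begin{proposition}\label{prop:withcut}
The limit $C_a=\lim_{n\to\infty}\lambda^{-n}Q_h(n)$ exists and is finite.
\end{proposition}

\begin{proof}
First let $h=G_0$, $\pi=\pi_{G_0}$, $u(n)=\P(R_n)$ and $u(0)=1$. On $R_n$ the index $n$ is an $n$-cut. Splitting according to the first $n$-cut, $R_n$ is the disjoint union over $1\le m\le n$ of the events
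\[
A_m\cap\big\{G_m\textrm{ persists on }[s_m,s_n],\ G_i(s_n,\cdot)\succeq w_{s_n}\textrm{ for }m\le i<n\big\}.
\]
Indeed, on these events the conditions with $i<m$ in $R_n$ hold automatically, because $G_i\succeq G_m$ after time $s_m$. By independence and scaling,
\begin{equation}\label{renewal}
u(n)=\sum_{m=1}^n\pi(m)u(n-m),\qquad n\ge1.
\end{equation}
Choose $K$ with $\P(S_n)\ge1/2$ for all $n$. By \eqref{makecut} and (L4), $\frac12\delta_Kb(n)\le u(n)\le b(n)$. By Proposition~\ref{prop:constants}, $\lambda^{-n}u(n)$ is thus bounded away from $0$ and $\infty$. Its generating function is finite on $[0,1)$ and diverges at $1$, so \eqref{renewal} forces $\sum_m\lambda^{-m}\pi(m)=1$. Also $\pi(1)=u(1)>0$. By the renewal theorem (\cite{Fel68}, Chapter XIII), $\lambda^{-n}u(n)$ converges.

Let $d(n)=b(n)-Q_{G_0}(n)\ge0$. Equations \eqref{firstcut} and \eqref{renewal} give $b(n)=\sum_{i=0}^nd(i)u(n-i)$. Since $\lambda^{-n}b(n)$ is bounded above and $\lambda^{-n}u(n)$ is bounded below, $\sum_i\lambda^{-i}d(i)<\infty$. By dominated convergence $\lambda^{-n}b(n)$ converges.

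For general $h$, \eqref{firstcut} and Proposition~\ref{prop:constants} give in the same way
\begin{equation}\label{summable}
\sum_{m\ge1}\lambda^{-m}\pi_h(m)<\infty.
\end{equation}
The claim follows from \eqref{firstcut} by dominated convergence.
\end{proof}

\paragraph{Upper bound.} A fixed fraction of the configurations without a cut produces a first cut in the next step, and late first cuts are rare by \eqref{summable}.

\begin{proposition}\label{prop:nocut}
As $n\to\infty$ we have $P_h(n+1)\le Q_h(n)+o(\lambda^n)$.
\end{proposition}

\begin{proof}
Let $F$ be the event that $h$ persists on $[1,s_{n+1}]$, and let $D\in\F_{s_n}$ be the event that there is no $n$-cut. We need to show that $\P(F\cap D)=o(\lambda^n)$. By (L4),
\[
\P(F\cap S_n^c)\le\P(F)\,\P(S_n^c)\le C\lambda^n/K.
\]
An $(n+1)$-cut $k\le n$ is also an $n$-cut. So \eqref{makecut} gives $F\cap D\cap S_n\cap J_n\subset A_{n+1}$. Condition on $\F_{s_n}$ and apply (L4) to $F$ and $J_n$, as events of the landscape after time $s_n$. This yields
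\[
\delta_K\,\P(F\cap D\cap S_n)\le\pi_h(n+1),
\]
which is $o(\lambda^n)$ by \eqref{summable}. Let first $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=h^f$. For $T\in[s_{n+1},s_{n+2}]$, the two propositions and \eqref{firstcut} give
\[
(C_a-o(1))\lambda^{n+2}\le P_h(n+2)\le P_\sigma^f(c,T)\le P_h(n+1)\le(C_a+o(1))\lambda^n.
\]
Therefore
\[
\limsup_{T\to\infty}T^\theta P^f_\sigma(c,T)\le a^{2\theta}C_a\le a^{3\theta}\liminf_{T\to\infty}T^\theta P_\sigma^f(c,T).
\]
Letting $a\downarrow1$ shows that the limit \eqref{mainasymp} exists. It is positive and finite by Proposition~\ref{prop:constants}.
\end{proof}

\section{Exponents at high and low levels}\label{s:levels}
Here we prove Theorem~\ref{thm:levels}. We fix $\beta$ independently of $c$. The distribution function of $h^*(1)$ is $F_{\rm GUE}(x)$ in the curved geometry and $F_{\rm GOE}(2^{2/3}x)$ in the flat one~\cite{Joh03}. Let $\Phi_\sigma(x)=\P(\sigma h^*(1)<-x)$. By~\cite{BBdF08}, as $x\to\infty$,
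\begin{equation}\label{TWtails}
\ln\Phi_-(x)\sim-\frac43x^{3/2},\qquad\ln\Phi_+^{\rm flat}(x)\sim-\frac{x^3}6,\qquad\ln\Phi_+^{\rm curv}(x)\sim-\frac{x^3}{12},
\end{equation}
where the first relation holds in both geometries.

For \eqref{highlevel} we need to know that the supremum \eqref{defW} has, on the exponential scale, an upper tail no heavier than that of a single value of the landscape. For the Airy$_2$ process minus a parabola of arbitrary curvature this was proved by Ferrari and Vet\H o~\cite{FV21} with a union bound over short intervals. We use the same method in two variables; see also Proposition~3.7 of~\cite{DDV24}.

\begin{lemma}\label{lem:Wtail}
In the flat geometry, $\E\exp(\mu(W_1^+)^{3/2})<\infty$ for all $\mu<\frac43(1-1/a)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\bar\cS(x,y)=\cS(x,y)+(x-y)^2$ and $\delta=1/\lceil m^2\rceil$ with $m$ large. For $(x,y)\in[-\delta,0]\times[0,\delta]$, inequality \eqref{quadrangle} gives
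\[
\bar\cS(x,y)\le\cS(0,0)+[\cS(x,0)-\cS(0,0)]+[\cS(0,y)-\cS(0,0)]+1.
\]
By (L3) both brackets stay below $1$ on this square, except with probability $Ce^{-m^2/4}$. By stationarity, the supremum of $\bar\cS$ over any unit square exceeds $m$ with probability at most
\[
\lceil m^2\rceil^2\big(1-F_{\rm GUE}(m-3)+Ce^{-m^2/4}\big)=e^{-(4/3+o(1))m^{3/2}}.
\]
By scaling and \eqref{twobrackets}, $(1-1/a)^{-1/3}W_1^+$ is stochastically dominated by $C+\sup_{x,y}\{\bar\cS(x,y)-\eta(|x|+|y|)^\beta\}_+$ for some $\eta>0$. It remains to sum over the unit squares, using $(m+m')^{3/2}\ge m^{3/2}+m'^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
\emph{Upper bound in \eqref{highlevel}.} Fix $a>1$ and let $s_k=a^k$. Choose $K\ge0$ such that $\cL(0,1;0,t)\ge-K$ for all $t\in(1,a]$ with probability at least $1/2$. Let $c>0$ and $c'=a^{1/3}c+K$. Suppose that $\cL(0,0;0,1)\ge c'$ and that, for $1\le k\le n$,
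\[
\cL(0,s_{k-1};0,s_k)\ge c'\big(s_k^{1/3}-s_{k-1}^{1/3}\big),\qquad\inf_{s_{k-1}<t\le s_k}\cL(0,s_{k-1};0,t)\ge-Ks_{k-1}^{1/3}.
\]
Then \eqref{superadd} gives $h^*(t)\ge(c'-K)s_{k-1}^{1/3}\ge ct^{1/3}$ on $[s_{k-1},s_k]$. By independence and (L4),
\[
\theta_+(c)\ln a\le\ln2-\ln\Big(1-F_{\rm GUE}\big(c'(a^{1/3}-1)(a-1)^{-1/3}\big)\Big).
\]
Hence
\[
\limsup_{c\to\infty}\frac{\theta_+(c)}{c^{3/2}}\le\frac43\,\frac{a^{1/2}(a^{1/3}-1)^{3/2}}{(a-1)^{1/2}\ln a},
\]
and the right-hand side tends to $4/(9\sqrt3)$ as $a\downarrow1$.

\emph{Lower bound in \eqref{highlevel}.} Since $\theta_+^{\rm curv}\ge\theta_+^{\rm flat}$, it suffices to treat the flat geometry. Let $\sigma=+$ and $Z_k=Z^+(G_0,s_k)$, so that $Z_0=c+1$. If $G_0$ persists on $[1,s_n]$, then $Z_k\ge c$ for $k\le n$, and summing \eqref{recursion} gives
\[
\sum_{k=1}^nW_k^+\ge(1-a^{-1/3})cn-c-1.
\]
By convexity $\sum_{k\le n}(W_k^+)^{3/2}\ge(1-o(1))(1-a^{-1/3})^{3/2}c^{3/2}n$ as $n\to\infty$. For $\mu>0$ as in Lemma~\ref{lem:Wtail}, the exponential Chebyshev inequality yields
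\[
\theta_+(c)\ln a\ge\mu(1-a^{-1/3})^{3/2}c^{3/2}-\ln\E e^{\mu(W_1^+)^{3/2}}.
\]
Hence
\[
\liminf_{c\to\infty}\frac{\theta_+(c)}{c^{3/2}}\ge\frac43\,\frac{(1-a^{-1/3})^{3/2}}{(1-1/a)^{1/2}\ln a},
\]
and this also tends to $4/(9\sqrt3)$ as $a\downarrow1$.

\emph{Upper bounds in \eqref{smallminus} and \eqref{smallplus}.} In these cases $\sigma c=-|c|$ with $|c|$ large. Divide $[1,8]$ into $\lceil|c|^{16}\rceil$ equal intervals. Suppose that $\Xi\le|c|^3$ and that $h^*$ does not persist on $[1,8]$. By \eqref{superadd} and \eqref{shape}, one of the endpoints $t$ of these intervals satisfies $\sigma h^*(t)<-(|c|-1)t^{1/3}$. Thus
\[
1-p_0\le C|c|^{16}\,\Phi_\sigma(|c|-1)+Ce^{-|c|^{9/2}/C}.
\]
Since $\theta_\sigma(c)\ln8\le-\ln p_0$, the upper bounds follow from \eqref{TWtails}.

\emph{Lower bounds in \eqref{smallminus} and \eqref{smallplus}.} Take $a=e^{|c|}\ge8$, $s_k=a^k$ and $U_k=Z^\sigma(h^*,s_k)$. By Lemma~\ref{lem:size}, Lemma~\ref{lem:trials} applies to $(U_k)$ with a constant $K_0$ which does not depend on $c$. By monotonicity,
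\[
\sigma s_k^{-1/3}h^*(s_k)\le a^{-1/3}U_{k-1}+\sigma\xi_k,
\]
where $\xi_k$ is independent of $\F_{s_{k-1}}$ and has the law of $a^{-1/3}h^{\psi^\sigma}(a-1)$. By Lemma~\ref{lem:memory}, the latter variable is within $a^{-\gamma}\Theta$ of $(1-1/a)^{1/3}X$, where $X$ has the law of $h^*(1)$ and $\Theta$ is uniformly tame. For $|c|$ large we have $a^{-1/3}K_0\le1$ and $(|c|+3)/a\le1$. So on $\{U_{k-1}\le K_0\}$, the conditional probability that $h^*$ is on the wrong side of the barrier at time $s_k$ is at least
\[
\eta=\Phi_\sigma(|c|+3)-\P(\Theta>e^{\gamma|c|}).
\]
The last term is doubly exponentially small in $|c|$. Lemma~\ref{lem:trials} gives $\theta_\sigma(c)\,|c|\ge\eta/4$, and \eqref{TWtails} gives the lower bounds.
\end{proof}

\end{document}
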